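\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\CF{{\mathcal{F}}}
\def\Aut{\mathrm{Aut}} \def\Br{\mathrm{Br}} \def\Hom{\mathrm{Hom}}
\def\Inn{\mathrm{Inn}} \def\res{\mathrm{res}} \def\tr{\mathrm{tr}}

\title{The transfer map of a source algebra and Sasaki's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A source algebra of a block with defect group $P$ acts on the cohomology of
$P$ by a transfer map. Sasaki conjectured that the image of this map is the
cohomology of the block. We prove the conjecture for the principal $2$-block
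of every finite group. For arbitrary blocks we show that only non-quasicentric
subgroups of $P$ can obstruct it. This proves the conjecture for all blocks of
$p$-solvable groups, of symmetric groups, of simple groups of Lie type in
defining characteristic, and, at odd non-defining primes, of general linear
and unitary groups and of symplectic and special orthogonal groups over fields
of odd order. It also shows that at odd primes the conjecture holds
asymptotically for every block. The conjecture in its full generality is not
settled here.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and
cohomology has coefficients in $k$. If $P$ is a Sylow $p$-subgroup of a finite
group $G$, then by the theorem of Cartan and Eilenberg the stable elements in
$H^*(P)$ form the image of $\res^G_P\circ\tr^G_P$. This map is a sum over the
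$P$-$P$-double cosets in $G$, so it can be read off the $kP$-$kP$-bimodule $kG$.

Now let $B$ be any block of $kG$, with defect group $P$, source idempotent
$i\in B^P$ and associated fusion system $\CF$. Linckelmann \cite{Li99} defined
the cohomology of $B$ as the subalgebra $H^*(\CF)$ of $\CF$-stable elements in
$H^*(P)$. The natural substitute for $kG$ is the source algebra $iBi$. As a
$kP$-$kP$-bimodule, it is isomorphic to $\oplus_{g\in\Gamma}\,k[PgP]$ for some
subset $\Gamma$ of $G$, and its {\em transfer map} is
$$t : H^*(P)\to H^*(P), \qquad
t(\zeta)=\sum_{g\in\Gamma}\ \tr^P_{P\cap{}^gP}\,
\res^{{}^gP}_{P\cap{}^gP}({}^g\zeta).$$
It is easy to see that the image of $t$ contains $H^*(\CF)$.

\begin{Conjecture}[Sasaki \cite{Sa13}] \label{conj}
The image of $t$ is equal to $H^*(\CF)$.
\end{Conjecture}

The earlier verifications of which we are aware require either that fusion be
controlled by the normaliser of $P$, as happens for abelian or normal $P$ and
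for nilpotent blocks \cite{Sa13}, \cite{To}, or that $P$ belong to a particular
family of groups of small rank, such as the tame defect groups or the
extraspecial groups of order $p^3$; see \cite{OS}, \cite{Sa19}. The closest
general results are those of Okuyama and Sasaki \cite{OS} on the occurrence and
multiplicity in $iBi$ of certain bimodules $k[PgP]$. Conjecture \ref{conj} also
holds whenever $iBi$ has a $P$-$P$-stable basis of units, a condition studied
by Barker and Gelvin \cite{BG}. We neither assume nor prove that condition.

\medskip
Our first result settles the case of principal $2$-blocks, with no hypothesis
on the group or on its Sylow subgroups.

\begin{Theorem} \label{two-thm}
Suppose that $p=2$. Let $G$ be a finite group, $P$ a Sylow $2$-subgroup of $G$,
and $B$ the principal block of $kG$. Then $t=\res^G_P\circ\tr^G_P$. In
particular, Conjecture \ref{conj} holds for $B$.
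\end{Theorem}

The proof is given in Section \ref{two-section}. It does not use the
classification of finite simple groups.

\medskip
Our starting point is the work of Kessar and Linckelmann \cite{KL} on source
permutation modules. They decompose $B$ along the points of a $p$-subgroup and
use the fact that the bimodules belonging to non-local points are induced from
proper subgroups. For a principal block they deduce that $Bi$ accounts for all
summands of $B\otimes_{kP}k$ with a centric vertex \cite[Theorem 1.5]{KL}.
Theorem \ref{two-thm} says that if $p=2$, then nothing discarded in the passage
from $kG$ to $iBi$ is visible in cohomology.

For non-principal blocks, non-local points may have centric defect groups
\cite[Section 5]{KL}. We apply the decomposition instead to $Bi$ itself, one
step of index $p$ at a time. The induced summands then contribute only
multiples of $p$, and this leads to the next result. Following \cite{BCGLO}, we
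call a subgroup of $P$ {\em quasicentric} if its fully centralised
$\CF$-conjugates have nilpotent centralisers in $\CF$; see Definition
\ref{qc-def}. We call a morphism $\varphi:Q\to P$ in $\CF$ {\em maximal} if it
does not extend in $\CF$ to a larger subgroup of $P$.

\begin{Theorem} \label{general-thm}
Let $G$ be a finite group and $B$ a block of $kG$ with defect group $P$, source
idempotent $i$ and fusion system $\CF$. Set $c=\dim_k(iBi)/|P|$, an integer
prime to $p$. There are a projection $\omega$ of $H^*(P)$ onto $H^*(\CF)$ and
integers $a_\varphi$ such that
$$t\ =\ c\,\omega\ +\ \sum_{\varphi}\ a_\varphi\ \tr^P_Q\circ\varphi^*,$$
where $\varphi:Q\to P$ runs over the maximal morphisms in $\CF$ for which $Q$
is not quasicentric.
\end{Theorem}

We prove this in Section \ref{qc-section}. Conjecture \ref{conj} therefore holds
as soon as the maps $\tr^P_Q\circ\varphi^*$ in the sum vanish, and that is a
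condition on $\CF$ alone. We write $\Omega_1(R)$ for the subgroup generated by
the elements of order $p$ in a $p$-group $R$.

\begin{Theorem} \label{constrained-thm}
Let $B$ be a block with defect group $P$ and fusion system $\CF$, and set
$Z=\Omega_1(Z(P))$. Conjecture \ref{conj} holds for $B$ if $P$ has a subgroup
$R$ with $C_P(R)\leq R$ satisfying one of the following.
\begin{itemize}
\item[{\rm (i)}] $R$ is normal in $\CF$.
\item[{\rm (ii)}] $R$ is normal in $C_\CF(Z)$, and $p$ is odd or $R$ is abelian.
\end{itemize}
\end{Theorem}

\begin{Corollary} \label{groups-cor}
Conjecture \ref{conj} holds for every block of $kG$ if $G$ is $p$-solvable, a
symmetric group, or a finite simple group of Lie type in characteristic $p$.
\end{Corollary}

Both statements are proved in Section \ref{constrained-section}. In
non-defining characteristic the fusion system $C_\CF(Z)$ need not have such a
normal subgroup, and we use detection of cohomology on abelian subgroups instead.

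\begin{Theorem} \label{classical-thm}
Suppose that $p$ is odd, and let $q$ be a prime power not divisible by $p$. Let
$G$ be $\mathrm{GL}_n(q)$ or $\mathrm{GU}_n(q)$, or let $q$ be odd and $G$ a
symplectic or special orthogonal group over $\mathbb{F}_q$. Then Conjecture
\ref{conj} holds for every block of $kG$.
\end{Theorem}

Our last result applies to all blocks at odd primes. If $P$ has $p$-rank $r$,
then $H^*(\CF)$ has Krull dimension $r$, so its homogeneous components grow on
average like $n^{r-1}$.

\begin{Theorem} \label{asymptotic-thm}
Suppose that $p$ is odd. Let $B$ be a block with a defect group $P$ of $p$-rank
$r$ and fusion system $\CF$.
\begin{itemize}
\item[{\rm (i)}] The codimension of $H^n(\CF)$ in $t(H^n(P))$ is $O(n^{r-2})$.
\item[{\rm (ii)}] If $H^*(P)$ is Cohen--Macaulay, then Conjecture \ref{conj}
holds for $B$.
\end{itemize}
\end{Theorem}

Theorems \ref{classical-thm} and \ref{asymptotic-thm} are the subject of Section
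\ref{odd-section}. Section \ref{remarks-section} describes what remains open.

\section{Background on bisets and source algebras} \label{background-section}

We use the terminology of \cite{AKO} for fusion systems and of \cite{LiBook} for
blocks. Let $\CF$ be a saturated fusion system on a finite $p$-group $P$. We
view a $P$-$P$-biset $X$ as a $P\times P$-set via $(u,v)\cdot x=uxv^{-1}$. For
$\varphi\in\Hom_\CF(Q,P)$ set
$$\Delta_\varphi=\{(u,\varphi(u))\ |\ u\in Q\},\qquad
W_\varphi=N_{P\times P}(\Delta_\varphi)/\Delta_\varphi,\qquad
t_\varphi=\tr^P_Q\circ\varphi^*,$$
and write $X^\varphi$ for the set of $\Delta_\varphi$-fixed points in $X$. The
endomorphism $t_\varphi$ of $H^*(P)$ depends only on the conjugacy class of
$\Delta_\varphi$ in $P\times P$.

A finite biset $X$ is {\em $\CF$-generated} if each of its point stabilisers is
of the form $\Delta_\varphi$ with $\varphi$ in $\CF$. In that case let
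$n_\varphi(X)$ be the number of orbits of $X$ isomorphic to
$(P\times P)/\Delta_\varphi$, and set
$$t_X=\sum_\varphi\ n_\varphi(X)\,t_\varphi,$$
with one term for each conjugacy class of subgroups $\Delta_\varphi$. By the
Krull--Schmidt Theorem, the numbers $n_\varphi(X)$ depend only on the bimodule
$kX$. If $\zeta$ is $\CF$-stable, then $t_\varphi(\zeta)=|P:Q|\,\zeta$. Hence
$t_X$ acts on $H^*(\CF)$ as multiplication by $|X|/|P|$. The following facts
are standard.

\begin{Lemma} \label{biset-Lemma}
Let $Q\leq P$, let $\varphi\in\Hom_\CF(Q,P)$, and let $X$ be an
$\CF$-generated biset.
\begin{itemize}
\item[{\rm (i)}] If $\varphi$ is not maximal, then $t_\varphi=0$.
\item[{\rm (ii)}] If $\Omega_1(C_P(Q))\not\leq Q$, then $\tr^P_Q=0$.
\item[{\rm (iii)}] If $\varphi$ is maximal, then $W_\varphi$ acts freely on
$X^\varphi$, with $n_\varphi(X)$ orbits.
\item[{\rm (iv)}] Let $\psi$ run over representatives of the $\Inn(P)$-orbits
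on $\Hom_\CF(Q,P)$. Then $\sum_\psi |X^\psi|/|C_P(\psi(Q))|$ is an integer
congruent to $|X|/|P|$ modulo $p$.
\end{itemize}
\end{Lemma}

\begin{proof}
For $Q<R\leq P$ we have $\tr^R_Q\circ\res^R_Q=0$, which gives (i). In (ii) we
may take $R=Q\times\langle u\rangle$ with $u$ of order $p$. Then $\res^R_Q$ is
surjective, and so $\tr^R_Q=0$. If $\varphi$ is maximal, then every point of
$X^\varphi$ has stabiliser exactly $\Delta_\varphi$, whence (iii).

The right action of $P$ on $X$ is free. Thus $Q$ fixes $xP\in X/P$ if and only
if $x\in X^\psi$ for some $\psi\in\Hom_\CF(Q,P)$, and this $\psi$ is unique. The
$\Inn(P)$-orbit of $\psi$ has length $|P:C_P(\psi(Q))|$, and $|X^\psi|$ is
constant on it. So the sum in (iv) equals $|(X/P)^Q|$, which is congruent to
$|X/P|$ modulo $p$.
\end{proof}

A biset $X$ is {\em left stable} if for all $\varphi\in\Hom_\CF(Q,P)$ the two
$Q$-$P$-bisets obtained by restricting $X$ along $\varphi$ and along the
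inclusion are isomorphic. This forces the image of $t_X$ into $H^*(\CF)$. Right
stability is defined similarly, and implies that $|X^\psi|$ is the same for all
$\psi\in\Hom_\CF(Q,P)$.

By \cite[Proposition 5.5]{BLO}, which builds on an idea of Linckelmann and Webb,
there is an $\CF$-generated left stable biset $\Lambda_0$ with
$|\Lambda_0|/|P|\equiv 1 \pmod p$. Then
$\Lambda=\Lambda_0\times_P\Lambda_0^{\mathrm{op}}$ has the same properties and is
also right stable. We fix this biset, and set $\omega=t_\Lambda$. By the above,
$\omega$ is a projection onto $H^*(\CF)$.

\medskip
From now on $G$ is a finite group, $B$ a block of $kG$ with defect group $P$,
and $i\in B^P$ a source idempotent. For $Q\leq P$ let $e_Q$ be the unique block
idempotent of $kC_G(Q)$ with $\Br_Q(i)e_Q=\Br_Q(i)\neq 0$, and let $\CF$ be the
saturated fusion system defined by the Brauer pairs $(Q,e_Q)$. We need three
known facts.
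\begin{itemize}
\item[(a)] The algebra $iBi$ has a $P$-$P$-stable basis $X$, and $X$ is
$\CF$-generated \cite[Theorem 8.7.1]{LiBook}. The integer $c=|X|/|P|$ is prime
to $p$ \cite[\S 44]{Th}.
\item[(b)] If $Q$ is fully centralised, then $kC_G(Q)e_Q$ has defect group
$C_P(Q)$ and fusion system $C_\CF(Q)$ \cite[Section 8.5]{LiBook}.
\item[(c)] A nilpotent block has a unique isomorphism class of simple modules,
and its Cartan invariant is the order of a defect group \cite{BP}.
\end{itemize}
We keep the notation $X$ and $c$ from (a). Thus $t=t_X$, and the image of $t$
contains $H^*(\CF)$ because $c\neq 0$ in $k$.

\begin{Lemma} \label{marks-Lemma}
Let $\varphi\in\Hom_\CF(Q,P)$, and let $x\in G$ satisfy $\varphi(u)=x^{-1}ux$
for all $u\in Q$. Then $G^\varphi=C_G(Q)x$, and
$$\pi_\varphi : a\mapsto \Br_Q(i)\,a\,\Br_{\varphi(Q)}(i)$$
is an idempotent $kW_\varphi$-endomorphism of $k[G^\varphi]$ whose image has
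dimension $|X^\varphi|$.
\end{Lemma}

\begin{proof}
The first assertion is clear. The bimodule $iBi=kX$ is the image of the
idempotent $k(P\times P)$-endomorphism $a\mapsto iai$ of $kG$. The Brauer
construction at $\Delta_\varphi$ is an additive functor to
$kW_\varphi$-modules which sends $kG$ to $k[G^\varphi]$ and $kX$ to
$k[X^\varphi]$. It remains to identify the induced endomorphism. Right
multiplication by $x^{-1}$ turns the action of $\Delta_\varphi$ into conjugation
by $Q$, and turns $a\mapsto iai$ into $a\mapsto ia({}^xi)$. Since $\Br_Q$ is an
algebra homomorphism and $\Br_Q({}^xi)={}^x\Br_{\varphi(Q)}(i)$, the induced
endomorphism is $\pi_\varphi$.
\end{proof}

We also need two results on coprime action. The first is a case of Thompson's
$A\times B$ lemma.

\begin{Lemma}[{\cite[Theorems 5.3.4, 5.2.4, 5.3.10]{Go}}] \label{coprime-Lemma}
Let $\alpha$ be a non-trivial automorphism of order prime to $p$ of a finite
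$p$-group $T$.
\begin{itemize}
\item[{\rm (i)}] If $\alpha$ is the identity on $Q\leq T$, then $\alpha$ acts
non-trivially on $C_T(Q)$.
\item[{\rm (ii)}] If $p$ is odd or $T$ is abelian, then $\alpha$ moves some
element of order $p$.
\end{itemize}
\end{Lemma}

\section{Quasicentric subgroups, and proof of Theorem \ref{general-thm}}
\label{qc-section}

We work with the following form of the definition of quasicentric subgroups.

\begin{Definition} \label{qc-def}
A subgroup $Q$ of $P$ is {\em quasicentric} if, whenever $Q'\leq T\leq P$ and
$Q'$ is $\CF$-conjugate to $Q$, the pointwise stabiliser of $Q'$ in
$\Aut_\CF(T)$ is a $p$-group.
\end{Definition}

This property clearly passes to $\CF$-conjugates and to overgroups. The next
Lemma shows in particular that the definition agrees with the one in the
Introduction.

\begin{Lemma} \label{qc-Lemma}
Let $Q\leq P$.
\begin{itemize}
\item[{\rm (i)}] If $Q$ is quasicentric, then the block $kC_G(Q)e_Q$ is nilpotent.
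\item[{\rm (ii)}] If $Q$ is not quasicentric, then there are
$\varphi\in\Hom_\CF(Q,P)$ with $\varphi(Q)$ fully centralised, a subgroup
$T\leq C_P(\varphi(Q))$, and a $p'$-element $\alpha\in\Aut_\CF(\varphi(Q)T)$
which is the identity on $\varphi(Q)$ and restricts to a non-trivial
automorphism of $T$.
\item[{\rm (iii)}] If $Q$ is $\CF$-centric, then $Q$ is quasicentric.
\end{itemize}
\end{Lemma}

\begin{proof}
For (i) we may assume that $Q$ is fully centralised. An automorphism of
$T\leq C_P(Q)$ in $C_\CF(Q)$ extends to an automorphism of $QT$ in $\CF$ which
is the identity on $Q$, so it is a $p$-element. By Alperin's fusion theorem,
$C_\CF(Q)$ is the fusion system of the group $C_P(Q)$. Now use (b).

If $Q$ is not quasicentric, then there are $Q'\leq T_1\leq P$, with $Q'$
conjugate to $Q$ in $\CF$, and a non-trivial $p'$-element of $\Aut_\CF(T_1)$
fixing $Q'$ pointwise. By Lemma \ref{coprime-Lemma} (i) it acts non-trivially on
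$C_{T_1}(Q')$. An $\CF$-isomorphism from $Q'$ to a fully centralised subgroup
extends to $Q'C_P(Q')$, and transport along this extension gives (ii). If $Q$
were centric, then in (ii) we would have $T\leq\varphi(Q)$, which is impossible.
\end{proof}

Let $Q$ be quasicentric. By (c), there is exactly one local point $\delta_Q$ of
$Q$ on $B$ with $\Br_Q(\delta_Q)e_Q\neq 0$. Choose $j_Q\in\delta_Q$ and set
$Y_Q=Bj_Q$. This is an indecomposable $kG$-$kQ$-bimodule with vertex $\Delta Q$.
Let $m_Q$ be its multiplicity as a direct summand of $Bi$. Equivalently, $m_Q$
is the number of terms in a primitive decomposition of $\Br_Q(i)$ in
$kC_G(Q)e_Q$.

For $Q\leq R\leq P$ let $m_{Q,R}$ be the multiplicity of $Y_Q$ in the
restriction of $Y_R$. Any $\varphi\in\Hom_\CF(R,P)$ is induced by an element of
$G$ which conjugates $e_R$ to $e_{\varphi(R)}$ and $e_Q$ to $e_{\varphi(Q)}$.
This element conjugates the corresponding local points, and therefore
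\begin{equation} \label{relative-eq}
m_{Q,R}=m_{\varphi(Q),\varphi(R)}.
\end{equation}
The following Lemma is where the method of \cite{KL} enters.

\begin{Lemma} \label{step-Lemma}
Let $Q<R\leq P$, with $Q$ quasicentric and $|R:Q|=p$. Then
$m_Q\equiv m_R\,m_{Q,R} \pmod p$.
\end{Lemma}

\begin{proof}
Let $J$ be a primitive decomposition of $i$ in $B^R$, so that
$Bi=\oplus_{j\in J}\,Bj$. If $\Br_R(j)\neq 0$, then $j\in\delta_R$. There are
$m_R$ such idempotents in $J$, and together they contribute $m_R\,m_{Q,R}$ to
$m_Q$.

Suppose that $\Br_R(j)=0$. By Rosenberg's lemma, $j$ is a relative trace from a
subgroup $S$ of index $p$ in $R$. By \cite[Lemma 3.4]{KL}, a consequence of
Green's Indecomposability Theorem, there is then a primitive idempotent
$j'\in B^S$ with
$$Bj\cong Bj'\otimes_{kS}kR$$
as $kG$-$kR$-bimodules. If $S\neq Q$, then the restriction of $Bj$ to
$G\times Q$ is induced from $G\times(S\cap Q)$, and so has no summand with vertex
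$\Delta Q$. If $S=Q$, then this restriction is the direct sum of $p$ twists of
$Bj'$ by elements of $R$. The group $R$ fixes $e_Q$, hence $\delta_Q$, hence the
isomorphism class of $Y_Q$. So $Y_Q$ has the same multiplicity in each twist.
In both cases $Bj$ contributes a multiple of $p$ to $m_Q$.
\end{proof}

\begin{Proposition} \label{congruence-Prop}
If $Q$ and $Q'$ are $\CF$-conjugate quasicentric subgroups of $P$, then
$m_Q\equiv m_{Q'}\pmod p$.
\end{Proposition}

\begin{proof}
We use induction on $|P:Q|$. We may assume that $Q<P$ and that $Q'$ is fully
normalised. Then some $\varphi\in\Hom_\CF(N_P(Q),P)$ maps $Q$ onto $Q'$
\cite[Lemma I.2.6]{AKO}. Choose $R\leq N_P(Q)$ containing $Q$ with index $p$. By
Lemma \ref{step-Lemma}, induction and \eqref{relative-eq},
$$m_Q\equiv m_R\,m_{Q,R}\equiv m_{\varphi(R)}\,m_{Q',\varphi(R)}\equiv m_{Q'}
\pmod p. \qedhere$$
\end{proof}

\begin{Theorem} \label{multiplicity-thm}
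Let $\varphi:Q\to P$ be a maximal morphism in $\CF$ with $Q$ quasicentric. Then
$n_\varphi(X)\equiv c\cdot n_\varphi(\Lambda)\pmod p$.
\end{Theorem}

\begin{proof}
Let $d$ be the order of a defect group of $kC_G(Q)e_Q$. By (b), $d$ is the
largest of the numbers $|C_P(\psi(Q))|$ with $\psi\in\Hom_\CF(Q,P)$. Hence
$$h=\sum_\psi\ \frac{d}{|C_P(\psi(Q))|}$$
is a sum of integers, where $\psi$ runs over representatives of the
$\Inn(P)$-orbits.

Given $\psi$, choose $x\in G$ such that $\psi(u)=x^{-1}ux$ for $u\in Q$ and
${}^xe_{\psi(Q)}=e_Q$. Then $\Br_Q(i)$ and ${}^x\Br_{\psi(Q)}(i)$ are sums of
$m_Q$ and of $m_{\psi(Q)}$ pairwise orthogonal primitive idempotents in
$kC_G(Q)e_Q$. This block is nilpotent, so Lemma \ref{marks-Lemma} and (c) give
$$|X^\psi|=\dim_k\big(\Br_Q(i)\,kC_G(Q)\,{}^x\Br_{\psi(Q)}(i)\big)
=m_Q\,m_{\psi(Q)}\,d.$$
Inserting this in Lemma \ref{biset-Lemma} (iv) and using Proposition
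\ref{congruence-Prop}, we obtain
$$m_Q\,m_{\varphi(Q)}\,h\equiv c \pmod p.$$
Since $\Lambda$ is right stable, the number $l=|\Lambda^\psi|$ does not depend
on $\psi$. By Lemma \ref{biset-Lemma} (iv) applied to $\Lambda$, the number
$lh/d$ is an integer congruent to $1$ modulo $p$. Finally, Lemma
\ref{biset-Lemma} (iii) gives
$$|W_\varphi|\,n_\varphi(X)=m_Q\,m_{\varphi(Q)}\,d,\qquad
|W_\varphi|\,n_\varphi(\Lambda)=l.$$
Thus $n_\varphi(X)\cdot(lh/d)=n_\varphi(\Lambda)\cdot m_Q\,m_{\varphi(Q)}\,h$,
and reduction modulo $p$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general-thm}]
We have
$t-c\,\omega=\sum_\varphi(n_\varphi(X)-c\,n_\varphi(\Lambda))\,t_\varphi$. The
terms with $\varphi$ not maximal vanish by Lemma \ref{biset-Lemma} (i). Those
with $\varphi$ maximal and defined on a quasicentric subgroup vanish by Theorem
\ref{multiplicity-thm}.
\end{proof}

\section{Principal $2$-blocks, and proof of Theorem \ref{two-thm}}
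\label{two-section}

In this section $B$ is the principal block of $kG$. Then $P$ is a Sylow
$p$-subgroup of $G$ and $\CF=\CF_P(G)$. The biset $G$ is $\CF$-generated, and
$t_G=\res^G_P\circ\tr^G_P$ by the Mackey formula. Since $B(P)\cong kZ(P)$ is
local, all source idempotents in $B^P$ are conjugate in $B^P$. So the biset $X$
does not depend on the choice of $i$. For $p=2$ we can dispense with the
hypothesis on $Q$ in Theorem \ref{multiplicity-thm}.

\begin{Theorem} \label{parity-thm}
Suppose that $p=2$ and that $B$ is the principal block of $kG$. Then
$n_\varphi(X)\equiv n_\varphi(G)\pmod 2$ for every maximal morphism $\varphi$ in
$\CF$.
\end{Theorem}

The proof rests on two Lemmas. The first is of a kind familiar from work of
Landrock and Manz \cite{LM} on idempotents fixed by an anti-automorphism. The
second is a parity argument in the spirit of Fong's lemma on self-dual simple
modules. Let $\varepsilon:kG\to k$ be the augmentation, and let
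$a\mapsto a^\circ$ be the $k$-linear anti-automorphism of $kG$ which inverts the
elements of $G$. For $Q\leq P$ and $a\in(kG)^Q$ we have
$\varepsilon(\Br_Q(a))=\varepsilon(a)$ and $\Br_Q(a^\circ)=\Br_Q(a)^\circ$.

\begin{Lemma} \label{selfdual-Lemma}
The principal block has a source idempotent $i\in B^P$ with $i^\circ=i$ and
$\varepsilon(i)=1$.
\end{Lemma}

\begin{proof}
Set $A=(kG)^P$. Choose a primitive idempotent $j\in A$ with $\varepsilon(j)=1$,
and set $a=jj^\circ$. Then $a\in A$, $a^\circ=a$ and $\varepsilon(a)=1$. By
Fitting's lemma, there is an idempotent $i\in a\,k[a]$ such that $a(1-i)$ is
nilpotent. It follows that $i^\circ=i$ and $\varepsilon(i)=1$.

Since $i\in jA$, the right $A$-module $iA$ is a nonzero direct summand of the
indecomposable module $jA$. Hence $i$ is primitive in $A$. As
$\varepsilon(i)=1$, the idempotent $i$ lies in the principal block and satisfies
$\Br_P(i)\neq 0$.
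\end{proof}

\begin{Lemma} \label{matrix-Lemma}
Suppose that $p=2$. Let $M$ be a symmetric idempotent $n\times n$ matrix over
$k$ all of whose column sums are $1$. Then the rank of $M$ is congruent to $n$
modulo $2$.
\end{Lemma}

\begin{proof}
Each diagonal entry satisfies
$$M_{ss}=\sum_r M_{sr}M_{rs}=\sum_r M_{rs}^2=\Big(\sum_r M_{rs}\Big)^2=1.$$
The trace of an idempotent matrix is the image in $k$ of its rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{parity-thm}]
Choose $i$ as in Lemma \ref{selfdual-Lemma}. Let $Q$ be the domain of $\varphi$,
and set $f=\Br_Q(i)$, $f'=\Br_{\varphi(Q)}(i)$ and $W=W_\varphi$. Both $f$ and
$f'$ are fixed by $a\mapsto a^\circ$ and have augmentation $1$.

Write $\sigma(a)$ for the coefficient of $1$ in $a\in kG$. Then
$\sigma(ab)=\sigma(ba)$ and $\sigma(a^\circ)=\sigma(a)$. With respect to the
basis $G^\varphi$, the endomorphism $\pi_\varphi$ from Lemma \ref{marks-Lemma}
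has entries $\mu(x,y)=\sigma(x^{-1}fyf')$. We have
$$\mu(x,y)=\sigma(f'y^{-1}fx)=\sigma(y^{-1}fxf')=\mu(y,x)$$
and
$$\sum_{x\in G^\varphi}\mu(x,y)=\varepsilon(fyf')=1.$$
Moreover, $\mu(wx,wy)=\mu(x,y)$ for $w\in W$, because $\pi_\varphi$ is a
$kW$-homomorphism.

Since $\varphi$ is maximal, $W$ acts freely on $G^\varphi$ with $n=n_\varphi(G)$
orbits, by Lemma \ref{biset-Lemma} (iii). Let $x_1,\dots,x_n$ be orbit
representatives. The image of $\pi_\varphi$ is a direct summand of the free
$kW$-module $k[G^\varphi]$, hence is free, as $W$ is a $2$-group. Its dimension
is $|X^\varphi|=|W|\,n_\varphi(X)$. Therefore $\pi_\varphi$ induces an idempotent
endomorphism of rank $n_\varphi(X)$ on $k\otimes_{kW}k[G^\varphi]$. In the basis
$1\otimes x_1,\dots,1\otimes x_n$, this endomorphism has the matrix $M$ given by
$$M_{rs}=\sum_{w\in W}\mu(wx_r,x_s).$$
The column sums of $M$ are $1$, and $M$ is symmetric because
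$$\mu(wx_r,x_s)=\mu(x_r,w^{-1}x_s)=\mu(w^{-1}x_s,x_r).$$
Lemma \ref{matrix-Lemma} now shows that $n_\varphi(X)\equiv n\pmod 2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two-thm}]
By Lemma \ref{biset-Lemma} (i), only maximal morphisms contribute to $t_X$ and
$t_G$. So Theorem \ref{parity-thm} gives $t=t_X=t_G=\res^G_P\circ\tr^G_P$. The
image of this map is $H^*(\CF)$ by the theorem of Cartan and Eilenberg.
\end{proof}

\section{Constrained fusion, and proofs of Theorem \ref{constrained-thm} and
Corollary \ref{groups-cor}} \label{constrained-section}

\begin{Proposition} \label{constrained-Prop}
Let $Z$ and $R$ be as in Theorem \ref{constrained-thm} (ii). Then every subgroup
$Q$ of $P$ with $\Omega_1(C_P(Q))\leq Q$ is quasicentric.
\end{Proposition}

\begin{proof}
Suppose that $Q$ is not quasicentric, and choose $\varphi$, $T$, $\alpha$ as in
Lemma \ref{qc-Lemma} (ii). The hypothesis on $Q$ implies that $Z\leq Z(Q)$, so
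$\varphi(Q)T\leq C_P(\varphi(Z))$. As $Z$ is fully centralised, the inverse of
$\varphi|_Z$ extends to a morphism $C_P(\varphi(Z))\to P$. After transporting
$\varphi$, $T$, $\alpha$ along this morphism, we may assume that $\varphi$ is
the identity on $Z$; we will not need $\varphi(Q)$ to be fully centralised. Now
$\varphi$ and $\alpha$ are morphisms in $C_\CF(Z)$.

Since $R$ is normal in $C_\CF(Z)$, the morphism $\varphi$ extends to an
isomorphism $QR\to\varphi(Q)R$ mapping $R$ onto $R$. Hence
$\Omega_1(C_R(\varphi(Q)))\leq\varphi(Q)$. Likewise $\alpha$ extends to an
automorphism $\beta$ of $U=\varphi(Q)TR$ with $\beta(R)=R$. Replacing $\beta$ by
its $p'$-part, which still extends $\alpha$, we may assume that $\beta$ has
order prime to $p$.

The automorphism $\beta$ normalises $C_R(\varphi(Q))$ and fixes all its elements
of order $p$. By Lemma \ref{coprime-Lemma} (ii), it is the identity on
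$C_R(\varphi(Q))$. It also commutes with the conjugation action of $\varphi(Q)$
on $R$. The $A\times B$ lemma \cite[Theorem 5.3.4]{Go} states that a
$p'$-automorphism of a $p$-group is trivial if it commutes with a $p$-group of
automorphisms and fixes all fixed points of that group. So $\beta$ is the
identity on $R$. As $C_U(R)\leq R$, Lemma \ref{coprime-Lemma} (i) forces
$\beta=1$. This contradicts the choice of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{constrained-thm}]
In case (i), $R$ is centric and every morphism $Q\to P$ in $\CF$ extends to $QR$.
So the domain of a maximal morphism contains $R$, and is quasicentric by Lemma
\ref{qc-Lemma} (iii). In case (ii), Proposition \ref{constrained-Prop} and Lemma
\ref{biset-Lemma} (ii) show that $\tr^P_Q=0$ unless $Q$ is quasicentric. In both
cases Theorem \ref{general-thm} gives $t=c\,\omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{groups-cor}]
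We may assume that $P\neq 1$. If $G$ is $p$-solvable, then $\CF$ is the fusion
system of a $p$-solvable group $L$ with Sylow $p$-subgroup $P$ and
$O_{p'}(L)=1$; see \cite[Section 10.6]{LiBook}. Theorem \ref{constrained-thm}
(i) applies with $R=O_p(L)$.

For the other two families, recall that a normal $p$-subgroup of a finite group
is normal in the fusion system of each of its blocks. By (b), every normal
$p$-subgroup of $C_G(Z)$ is therefore normal in $C_\CF(Z)$.

Let $G=S_n$. Up to conjugacy, $P$ is a Sylow $p$-subgroup of
$C_p\wr S_w\leq S_{pw}$ for some $w$ \cite[Section 6.2]{JK}. The base group
$R\cong(C_p)^w$ is abelian and satisfies $C_P(R)=R$. Let $z$ be the diagonal
element of $R$, a product of $w$ disjoint $p$-cycles. Then $z\in Z$, and $R$ is
normal in $C_G(z)=(C_p\wr S_w)\times S_{n-pw}$, hence in $C_G(Z)$. Thus Theorem
\ref{constrained-thm} (ii) applies.

Let $G$ be simple of Lie type in characteristic $p$. The principal block is the
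only block of $kG$ of positive defect \cite{Hu}, so for $p=2$ the result follows
from Theorem \ref{two-thm}. By the Borel--Tits theorem, $R=O_p(C_G(Z))$ contains
its centraliser in $C_G(Z)$ \cite[Corollary 3.1.4]{GLS}. So for odd $p$ the
result follows from Theorem \ref{constrained-thm} (ii).
\end{proof}

\section{Odd primes, and proofs of Theorems \ref{classical-thm} and
\ref{asymptotic-thm}} \label{odd-section}

In this section $p$ is odd, and $r$ is the $p$-rank of $P$.

\begin{Lemma} \label{rank-Lemma}
Let $Q\leq P$. If $Q$ or $Z(C_G(Q))$ has $p$-rank at least $r$, then $Q$ is
quasicentric.
\end{Lemma}

\begin{proof}
Suppose not, and choose $\varphi$, $T$, $\alpha$ as in Lemma \ref{qc-Lemma}
(ii). We may replace $Q$ by $\varphi(Q)$. By Lemma \ref{coprime-Lemma} (ii),
$\alpha$ moves an element $u\in T$ of order $p$. Then $u\notin Q$, so
$Q\times\langle u\rangle\leq P$ and $Q$ has $p$-rank less than $r$.

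The group $Y=O_p(Z(C_G(Q)))$ lies in the defect group $C_P(Q)$ of $kC_G(Q)e_Q$.
As $\alpha$ is induced by an element of $C_G(Q)$, we have $u\notin Y$. So
$Y\times\langle u\rangle\leq P$, and $Y$ too has $p$-rank less than $r$. This is
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{asymptotic-thm}]
Let $I$ be the sum of the images of the maps $\tr^P_Q$, where $Q$ runs over the
subgroups of $P$ of $p$-rank at most $r-1$. By Theorem \ref{general-thm} and
Lemma \ref{rank-Lemma},
$$H^*(\CF)\ \subseteq\ t(H^*(P))\ \subseteq\ H^*(\CF)+I.$$
By Quillen's theorem \cite{Qu2}, the Krull dimension of $H^*(Q)$ is the $p$-rank
of $Q$. So the degree $n$ component of $I$ has dimension $O(n^{r-2})$, which
proves (i). It follows also that the ideal $I$ has Krull dimension less than $r$
as an $H^*(P)$-module. If $H^*(P)$ is Cohen--Macaulay, then all its associated
primes have dimension $r$, and so $I=0$. This proves (ii).
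\end{proof}

Now let $G$ be as in Theorem \ref{classical-thm}, with natural module $V$. Fong
and Srinivasan \cite[\S 3]{FS82}, \cite[\S 5]{FS89} describe the defect groups of
blocks of $kG$ as follows. There is a decomposition
$$V=V_0\oplus V_1\oplus\cdots\oplus V_w,$$
orthogonal if $V$ carries a form, such that $P$ acts trivially on $V_0$ and is a
direct product of iterated wreath products $C\wr C_p\wr\cdots\wr C_p$, with $C$
non-trivial cyclic. The cyclic base factors are indexed by $1,\dots,w$. The
factor with index $l$ acts freely on $V_l\setminus\{0\}$ and trivially on the
other summands. The top groups act by block permutation matrices.

For a non-trivial $p$-group $K$, the $p$-rank of $K\wr C_p$ is $p$ times that of
$K$. Hence $r=w$.

\begin{Lemma} \label{detection-Lemma}
With this notation, $H^*(P)$ is detected by restriction to abelian subgroups $A$
for which $\Omega_1(A)$ is quasicentric.
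\end{Lemma}

\begin{proof}
By \cite[Proposition 3.1]{Qu1}, the cohomology of $K\wr C_p$ is detected on the
base group $K^p$ together with $\Delta K\times C_p$. By induction and the
K\"unneth formula, $H^*(P)$ is thus detected on abelian subgroups $A=D\times E$
of the following form. The group $E$ is an elementary abelian group of block
permutation matrices. The group $D$ is a direct product with one factor for each
$E$-orbit $O$ on $\{1,\dots,w\}$, namely the diagonal subgroup of the product of
the base factors indexed by $O$.

Fix such an orbit $O$. Let $z$ be an element of order $p$ in the corresponding
factor of $D$, and set $V_O=[V,z]=\oplus_{l\in O}\,V_l$. Then $\Omega_1(A)$ acts
on $V_O$ as $\langle z\rangle\times E_O$, where $E_O$ is an elementary abelian
group permuting $O$ regularly. Since $z$ has no nonzero fixed vector in $V_O$,
coprime action gives
$$V_O=\bigoplus_K\ C_{V_O}(K),$$
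where $K$ runs over the $|O|$ complements to $\langle z\rangle$ in
$\langle z\rangle\times E_O$. Each summand is nonzero, because $K$ permutes the
$V_l$ with $l\in O$ regularly. If there is a form, then the summands are
pairwise orthogonal, because the projections $|K|^{-1}\sum_{u\in K}u$ are
self-adjoint.

Let $y_{O,K}$ act as $z$ on $C_{V_O}(K)$, and as the identity on the other
summands of $V_O$ and on all $V_l$ with $l\notin O$. This element has odd order
$p$ and preserves the form, if any, so it lies in $G$. It centralises
$\Omega_1(A)$. Every element of $C_G(\Omega_1(A))$ commutes with $z$ and
preserves $C_V(z)$ and each $C_{V_O}(K)$, so it commutes with $y_{O,K}$.

As $O$ and $K$ vary, the $y_{O,K}$ therefore generate an elementary abelian
subgroup of $Z(C_G(\Omega_1(A)))$ of rank $\sum_O|O|=r$. By Lemma
\ref{rank-Lemma}, $\Omega_1(A)$ is quasicentric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical-thm}]
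Let $Q\leq P$ be a subgroup which is not quasicentric, and let $A$ be as in Lemma
\ref{detection-Lemma}. No $P$-conjugate ${}^uQ$ of $Q$ contains $\Omega_1(A)$.
Since $A$ is abelian, Lemma \ref{biset-Lemma} (ii), applied to $A$, shows that
$\tr^A_{A\cap{}^uQ}=0$ for all $u\in P$. By the Mackey formula,
$\res^P_A\circ\tr^P_Q=0$. These subgroups $A$ detect $H^*(P)$, so $\tr^P_Q=0$.
Theorem \ref{general-thm} now gives $t=c\,\omega$.
\end{proof}

\section{Further remarks} \label{remarks-section}

\begin{Remark}
Lemma \ref{rank-Lemma} fails for $p=2$. In the principal $2$-block of
$\mathrm{SL}_2(3)$, the centre $Z$ of $P\cong Q_8$ has full rank and is not
quasicentric. Moreover, $\tr^P_Z$ is nonzero in degree $3$. Indeed, transfer is
an isomorphism on Tate cohomology in degree $-1$, and it commutes with
multiplication by the periodicity class of degree $4$. The proof of Theorem
\ref{two-thm} avoids having to decide which transfers of this kind vanish.
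\end{Remark}

\begin{Remark}
Outside the cases treated above, we have not proved Conjecture \ref{conj} for
non-principal $2$-blocks or for blocks at odd primes. By Theorem
\ref{general-thm} and Lemma \ref{biset-Lemma}, the fusion system of a
counterexample must contain a maximal morphism $\varphi:Q\to P$ such that $Q$
contains every element of order $p$ in $C_P(Q)$, the block $kC_G(Q)e_Q$ is not
nilpotent, and $\tr^P_Q\circ\varphi^*\neq 0$. For odd $p$ we know of no block
with such a morphism.
\end{Remark}

\end{document}
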